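\documentclass[10pt,twocolumn,twoside]{IEEEtran}
\usepackage{amssymb,amsmath,amsthm,cite}
\usepackage{algorithm,algpseudocode}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Q}{\mathcal{Q}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{Voltage Fluctuations Alone Determine a Power Grid under Exact AC Power Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Existing guarantees for learning a distribution grid from voltages alone rest on linear or lossless flow models and on nearly uncorrelated loads. We prove that under the exact AC power flow equations, the distribution of the voltage phasors on any open set determines the structure, the line admittances and the injections, up to one unavoidable complex factor per feeder. The grid may be radial or arbitrarily meshed, and its parameters need not be generic. The loads may be strongly dependent. It suffices that their log-density is a sum of unknown functions, each involving fewer linear combinations of the loads than the feeder has buses, and this condition is sharp. It covers Gaussian loads of arbitrary unknown covariance, for which the linearized model reveals nothing about the grid. The proof shows that the voltage collapse surface is encoded in normal operating data and determines the grid. We also give an estimator with the parametric rate for independent loads, a polynomial time structure learning algorithm for small correlated Gaussian fluctuations, and an extension to radial grids metered only at their loads.
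\end{abstract}

\begin{IEEEkeywords}
Power distribution networks, AC power flows, Structure learning, Parameter estimation, Correlated loads, Identifiability, Missing data.
\end{IEEEkeywords}

\section{Introduction}
Distribution grids carry power from substations to consumers over lines that are seldom metered. An operator may not know which switches are closed, what the line impedances are, or how the loads behave. Nodal voltages are easier to obtain. How much of the grid they reveal matters both to the operator who needs a model and to anyone who wishes to keep that model private.

Deka, Backhaus and Chertkov \cite{part1,part2} showed that voltage moments reveal the structure of a radial grid if power flows are linearized and loads are uncorrelated. They also recover either the load statistics or the impedances, when the other is given. Both papers close by asking what can be learned beyond linearized flows. In this work we answer that question for phasor data. Under the exact AC equations, voltages alone determine the structure, the impedances and the loads \emph{simultaneously}, up to a scale factor. Neither a radial structure nor independence of the loads is needed. The same statement is false for the linearized equations. The nonlinearity, usually treated as a modeling error, is what makes the grid identifiable.

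Grid learning is surveyed in \cite{tutorial}. If currents are measured along with voltages, the admittance matrix solves a linear system \cite{yuan,rin}. With voltages alone, radial structures have been learned under linearized flows \cite{bolognani,part2}, uncorrelated current injections \cite{bariya}, and nonlinear but lossless flows \cite{flow}. The closest result for meshed grids is \cite{meshed}. It uses linearized flows, excludes triangles, tolerates only weak load correlations, and needs the load covariance to find impedances. Non-adjacent buses without injections are added in \cite{underexcited}. Missing nodes are treated in \cite{missing,park}, under linearized flows and with side information on injections or impedances. We know of no earlier theorem that identifies a grid from voltages alone under exact AC power flows. Our problem is also one of nonlinear source separation, which in general has no unique solution even for independent sources \cite{hp}.

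Our approach starts from the change of variables formula. The voltage density is the load density multiplied by the Jacobian determinant $J$ of the power flow map. The zeros of $J$ form the voltage collapse surface, which the data never visit. We construct a differential operator that annihilates the unknown load terms in the log-density. What remains is an identity between rational functions. It therefore holds everywhere, and its poles expose the collapse surface. We then show that this surface determines the admittance matrix. Removing unknown functions by differentiation is Abel's method, developed in web geometry \cite{pirio,henaut}, and we carry it out with a standard filtration argument from the theory of $D$-modules \cite[Ch.~2]{htt}. All steps are proved below.

Section~\ref{sec:prelim} sets up the model. Section~\ref{sec:main} proves the main result, Theorem~\ref{thm:main}. Section~\ref{sec:learn} turns to finite samples and Section~\ref{sec:missing} to missing data. Section~\ref{sec:examples} gives examples showing sharpness, and Section~\ref{sec:concl} states what remains open.

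\section{Technical Preliminaries}
\label{sec:prelim}
This Section describes the grid, the learning problems and the power flow Jacobian. A bar denotes complex conjugation, $*$ the conjugate transpose, and $\circ$ the entrywise product. Quotients of vectors are entrywise. For a set $A$ of buses we write $x^A=\prod_{a\in A}x_a$.

\textbf{Structure of the Network:} The grid has $N$ load buses, and its substation voltages are fixed. The voltage phasors $V\in\C^N$ and the injected currents satisfy
\begin{equation}
I=Y(V-e).
\end{equation}
Here $Y$ is the reduced admittance matrix and $e$ is the vector of no-load voltages. By a \emph{grid} we mean a pair $(Y,e)$ such that no entry of $e$ is zero, $Y$ is symmetric, $\re Y$ and $-\im Y$ are positive semidefinite, and at least one of these two is definite.

In the setting of \cite{part2}, lines have impedances $z_{ab}=r_{ab}+ix_{ab}$ with $r_{ab}>0$ and $x_{ab}\ge0$, the matrix $Y$ is the reduced Laplacian with weights $1/z_{ab}$, and $e=\mathbf 1$ is known. Our definition also admits loops, shunts and coupled phases (one bus per phase), as long as the sign conditions hold. The off-diagonal entries of $Y$ give the lines between load buses, and $Ye$ gives the connections to the substations. A \emph{feeder} is a connected component $\Gamma$ of the graph with edges $\{(ab):Y_{ab}\ne0\}$. Its diagonal block is $Y_\Gamma$.

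As $u^*Yu\neq0$ for $u\ne0$, the inverse $Z=Y^{-1}$ exists. From $Z=Z\bar YZ^*$ we get $\re Z=Z(\re Y)Z^*$ and $\im Z=Z(-\im Y)Z^*$. Both are positive semidefinite and one is definite. Using the Schur product theorem for the second claim, we obtain
\begin{equation}
u^*\bar Zu\ne0\ \text{ for } u\ne0,\qquad \big(|Z_{ab}|^2\big)_{a,b}\succ0. \label{eq:Z}
\end{equation}

\textbf{Summary of Learning Problems:} The observer sees samples of $V$ only. As in \cite{part2}, the tasks are to learn (1) the operational structure, (2) the statistics of the injections, and (3) the line impedances. Table~\ref{tab} lists our results.

\begin{table*}[t]
\caption{Summary of Results (Exact AC Power Flows; Impedances and Injections up to One Factor per Feeder)}
\label{tab}
\centering
\begin{tabular}{|p{3.3cm}|p{6.2cm}|p{4.6cm}|p{1.6cm}|}
\hline
Phasor observations & Main assumptions & Features obtained & Result\\\hline
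Density on an open set & Any structure; dependent injections of order below the feeder size & Tasks (1), (2), (3) & Theorem~\ref{thm:main}\\\hline
$m$ samples & Any structure; independent injections of unknown law & Tasks (1), (2), (3), error $O(m^{-1/2})$ & Theorem~\ref{thm:rate}\\\hline
$m$ samples & Any structure; Gaussian fluctuations of small size $\sigma$ and generic unknown covariance & Lines between load buses, in polynomial time, with $m=\Theta(\sigma^{-2})$ & Theorem~\ref{thm:skew}\\\hline
Density at loaded buses & Radial; missing buses have no injection and degree at least three & Tasks (1), (2), (3), including the missing buses & Theorem~\ref{thm:missing}\\\hline
\end{tabular}
\end{table*}

\textbf{AC Power Flow (AC-PF):} The complex injections $S=p+iq$ are
\begin{equation}
S(V)=V\circ\overline{Y(V-e)}. \label{eq:ac}
\end{equation}
The Linear Coupled (LC-PF) model of \cite{part2} is the linearization $S=\overline{Y(V-\mathbf 1)}$. As is usual in algebraic studies of power flow \cite{bb,marecek}, we replace $\bar V$ by an independent variable $W$ and put
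\[
K=\bar Y(W-\bar e),\qquad S=V\circ K,\qquad T=W\circ I.
\]
At physical points $W=\bar V$ we have $K=\bar I$ and $T=\bar S$, and $\partial/\partial V_a$, $\partial/\partial W_a$ act as Wirtinger derivatives. A polynomial in $(V,W)$ that vanishes on an open set of physical points is zero.

We may use $(I,K)$ as coordinates in place of $(V,W)$. The Jacobian determinant of $(T,S)$ with respect to $(I,K)$ is (compare \cite{wang})
\begin{equation}
J(V,W)=\det\begin{bmatrix}\diag(W)&\diag(I)\bar Z\\ \diag(K)Z&\diag(V)\end{bmatrix}. \label{eq:J}
\end{equation}
The real Jacobian determinant of the map (\ref{eq:ac}) is $\pm|\det Y|^2J(V,\bar V)$. Since $Z$ is block diagonal, $J=\prod_\Gamma J_\Gamma$, where $J_\Gamma$ is (\ref{eq:J}) for the feeder $\Gamma$ alone. Half of the columns in (\ref{eq:J}) are affine in $W$ alone and the other half in $V$ alone. So $J_\Gamma$ has degree at most $|\Gamma|$ in $V$ and at most $|\Gamma|$ in $W$.

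Let $R_\Gamma=J_\Gamma/(V^\Gamma W^\Gamma)$. With all indices restricted to $\Gamma$, a Schur complement gives
\begin{align}
R_\Gamma&=\det\big(\mathrm{Id}-\diag(I/W)\,\bar Z\,\diag(K/V)\,Z\big)\nonumber\\
&=1-\sum_{a,b}|Z_{ab}|^2\frac{K_aI_b}{V_aW_b}+\cdots. \label{eq:R}
\end{align}
The omitted terms are at least quadratic in $I$ and at least quadratic in $K$. Hence
\begin{align}
&J_\Gamma(e,W)=e^\Gamma W^\Gamma,\qquad J_\Gamma(V,\bar e)=V^\Gamma\bar e^{\,\Gamma}, \label{eq:slice}\\
&\frac{\partial R_\Gamma}{\partial I_b}(e,W)=-\frac{\ell_b(W)}{W_b},\quad \ell_b\doteq\sum_a|Z_{ab}|^2\frac{K_a}{e_a}, \label{eq:dI}\\
&\frac{\partial R_\Gamma}{\partial K_a}(V,\bar e)=-\frac1{V_a}\sum_b|Z_{ab}|^2\frac{I_b}{\bar e_b}. \label{eq:dK}
\end{align}
In particular, at a point $(e,W)$ with $W_b=0$ and $b\in\Gamma$,
\begin{equation}
J_\Gamma=0,\qquad dJ_\Gamma=e^\Gamma W^{\Gamma\setminus b}\big(dW_b-\ell_b(W)\,dI_b\big). \label{eq:normal}
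\end{equation}
The affine function $\ell_b$ is nonzero and vanishes at $\bar e$. It is therefore not a multiple of $W_b$, and does not vanish identically on $\{W_b=0\}$. The points in (\ref{eq:normal}) are not physical, but they are where the collapse surface $\{J=0\}$ is easiest to study.

\section{Voltage Densities and the Collapse Surface}
\label{sec:main}
We make two assumptions on the operation of the grid. The first says that it stays on one branch of power flow solutions.

\textbf{Assumption 1:} The voltage $V$ lies in an open set $\U\subset\C^N$ on which the map (\ref{eq:ac}) is one-to-one and $J(V,\bar V)\ne0$. The injections have a density $f$ on $S(\U)$.

The voltages then have the density
\begin{equation}
f_V(V)=f(S(V))\,|\det Y|^2\,|J(V,\bar V)|. \label{eq:density}
\end{equation}
We say that $f$ has \emph{order at most $k$} on an open set if, almost everywhere on that set,
\begin{equation}
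\log f(S)=\sum_{j=1}^r g_j(\Pi_jS) \label{eq:order}
\end{equation}
for finitely many matrices $\Pi_j\in\C^{k\times N}$ of rank $k$ and locally integrable real functions $g_j$.

\textbf{Assumption 2:} The density $f$ has order at most $k$ on $S(\U)$.

The observer knows none of $\U$, $r$, $\Pi_j$ and $g_j$. Every real linear form in $(p,q)$ is the real part of a complex linear form in $S$. Hence the following load models are covered wherever their densities are positive and continuous.
\begin{itemize}
\item Order 1: independent injections with arbitrary laws; Gaussian injections with \emph{any} nonsingular covariance; any invertible linear mixture of $2N$ independent real sources.
\item Order 2: Gaussian copulas with arbitrary marginals; pairwise Markov fields on any graph.
\item Order $k$: a Gaussian vector plus an independent linear effect of $k$ real latent factors, such as weather, with any joint law. Indeed, this density is a Gaussian density times a function of $k$ real linear forms.
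\end{itemize}
Conditioning on an open set of feasible loads does not raise the order.

We begin with two algebraic properties of the collapse surface.

\begin{lemma}\label{lem:irr}
For every feeder $\Gamma$, the polynomial $J_\Gamma$ is irreducible over $\C$.
\end{lemma}
\begin{proof}
Let $J_\Gamma=F_1F_2$. By (\ref{eq:slice}) there are $A,B\subset\Gamma$ with $F_1(e,W)\propto W^A$ and $F_1(V,\bar e)\propto V^B$, and the same holds for $F_2$ with the complementary sets. As $\deg_WJ_\Gamma\le|\Gamma|$, we have $\deg_WF_1=|A|$ and $\deg_WF_2=|\Gamma\setminus A|$. The degrees in $V$ are likewise $|B|$ and $|\Gamma\setminus B|$. Put
\[
R_1=\frac{F_1}{V^BW^A},\qquad R_2=\frac{F_2}{V^{\Gamma\setminus B}W^{\Gamma\setminus A}}.
\]
Then $R_1R_2=R_\Gamma$. After rescaling the factors, $R_1=R_2=1$ on $\{V=e\}$ and on $\{W=\bar e\}$.

Fix $b\in\Gamma$ and let $\rho_s(W)=(\partial R_s/\partial I_b)(e,W)$ for $s=1,2$. Both functions vanish at $\bar e$, and by (\ref{eq:dI})
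\[
\rho_1+\rho_2=-\ell_b/W_b .
\]
Moreover $W^A\rho_1$ is a polynomial of degree at most $|A|$, and $W^{\Gamma\setminus A}\rho_2$ is one of degree at most $|\Gamma\setminus A|$. If $b\notin A$, the display shows that $\rho_1$ has no pole along $W_c=0$ for any $c\in A$. So $\rho_1$ is constant, and hence zero. If $b\in A$, the same argument gives $\rho_2=0$. Differentiating once more,
\[
\frac{\partial^2R_1}{\partial K_a\partial I_b}(e,\bar e)=-\mathbf 1_{\{b\in A\}}\frac{|Z_{ab}|^2}{e_a\bar e_b}.
\]
Exchanging the roles of $V$ and $W$ and using (\ref{eq:dK}) gives the same formula with $\mathbf 1_{\{a\in B\}}$ in place of $\mathbf 1_{\{b\in A\}}$. Thus, whenever $Z_{ab}\ne0$, we have $b\in A$ if and only if $a\in B$.

Since $Z_{aa}\neq0$, it follows that $A=B$, and then that $Z_\Gamma$ is block diagonal with respect to $A$ and $\Gamma\setminus A$. So is $Y_\Gamma$. As $\Gamma$ is connected, $A$ is empty or all of $\Gamma$, and one factor is constant.
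\end{proof}

From now on, primes mark quantities of a second grid $(Y',e')$ on the same buses.

\begin{lemma}\label{lem:unique}
Let $\Gamma$ be a feeder of both grids, and let $J'_\Gamma=cJ_\Gamma$ for a constant $c$. Then $e'=e$ on $\Gamma$, and $Y'_\Gamma=\alpha Y_\Gamma$ for some $\alpha\in\C\setminus\{0\}$.
\end{lemma}
\begin{proof}
Restrict all vectors to $\Gamma$. By (\ref{eq:slice}), both $R_\Gamma$ and $R'_\Gamma$ equal $1$ at $(e',\bar e)$. So $c=1$, and $R_\Gamma(e',W)=1$ for all $W$. Now (\ref{eq:dK}) gives $\sum_b|Z_{ab}|^2I_b(e')/\bar e_b=0$ for all $a$. By (\ref{eq:Z}), $I(e')=0$, that is, $e'=e$.

Next, (\ref{eq:normal}) gives $\ell_b\,dI_b=\ell'_b\,dI'_b$ on $\{W_b=0\}$. The coefficients of $dI_b$ form row $b$ of $Y$. Choosing a point where $\ell_b\ne0$, we see that row $b$ of $Y'_\Gamma$ is a nonzero multiple $\alpha_b$ of row $b$ of $Y_\Gamma$. Symmetry gives $\alpha_aY_{ab}=\alpha_bY_{ab}$. So $\alpha_b$ is constant on the connected set $\Gamma$.
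\end{proof}

It remains to extract $J$ from the product (\ref{eq:density}). The next result says that one can cross the collapse surface of one grid while holding fixed any $k$ combinations of the injections of another grid. A \emph{vector field} below is a derivation in $(V,W)$ with complex polynomial coefficients.

\begin{lemma}\label{lem:field}
Let $\Gamma$ be a feeder of $(Y,e)$, let $(Y',e')$ be any grid (possibly the same one), and let $\Pi\in\C^{k\times N}$ have rank $k$. Suppose that one of the following holds:
\begin{enumerate}
\item $e'=e$ and $|\Gamma|>k$;
\item $|\Gamma|>2k$.
\end{enumerate}
Then there is a vector field $X$ such that $X(\Pi S')=0$, $X(\bar\Pi T')=0$, and $J_\Gamma$ does not divide $XJ_\Gamma$.
\end{lemma}
\begin{proof}
Let $\Psi=(\Pi S',\bar\Pi T')$, and let $\mathcal H$ be the span of its components. These have independent differentials wherever $J'\ne0$, so $\dim\mathcal H=2k$. We will find $b\in\Gamma$ and a point $x=(e,W)$, with $W_b=0$ and all other $W_a\ne0$, at which
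\begin{equation}
h\in\mathcal H,\ \ dh=c\,dJ_\Gamma\quad\Longrightarrow\quad c=0,\ h=0. \label{eq:indep}
\end{equation}
This suffices. Choose $2N-2k-1$ coordinate functions $y$ such that $(\Psi,J_\Gamma,y)$ have independent differentials at $x$, and set
\[
X\phi=\det\frac{\partial(\Psi,\phi,y)}{\partial(V,W)} .
\]
Then $X\Psi=0$ and $XJ_\Gamma(x)\ne0$, whereas $J_\Gamma(x)=0$.

Write $d=d_V+d_W$. By (\ref{eq:normal}), $d_WJ_\Gamma$ is a nonzero multiple of $dW_b$ at any such $x$.

\emph{Case 1.} Choose $w\ne0$ supported on $\Gamma$ with $\Pi w=0$, and put $u=w/e$. Since $u^*\bar Z'u\ne0$, there is $b\in\Gamma$ with $w_b\ne0$ and $(\bar Z'u)_b\ne0$. Take any $x$ as above for this $b$.

Each $h\in\mathcal H$ has the form $\lambda^TS'+\mu^TT'$ with $\lambda^Tw=\mu^T\bar w=0$. Suppose $dh=c\,dJ_\Gamma$ at $x$. As $I'=0$ there, $d_Wh=\sum_a\lambda_ae_a\,dK'_a$. On the direction $\bar Z'u$ this form takes the value $\lambda^Tw=0$, while $dW_b$ does not vanish. Hence $c=0$, and then $\lambda=0$. Now $0=d_Vh=\sum_a\mu_aW_a\,dI'_a$ gives $\mu_a=0$ for $a\ne b$. Finally $\mu^T\bar w=0$ gives $\mu_b=0$.

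\emph{Case 2.} Each $h\in\mathcal H$ is affine in $V$ and affine in $W$. So the linear map $h\mapsto d_Wh(e,W)$ does not depend on $W$. Let $s$ be its rank and $\mathcal H_0$ its kernel. Its range contains $dW_b$ for at most $s$ indices $b$.

On $\mathcal H_0$, the map $h\mapsto d_Vh(e,W)$ has entries affine in $W$. It is injective at $W=\bar e'$, because $J'(e,\bar e')\ne0$ by (\ref{eq:slice}). So one of its maximal minors is a nonzero polynomial $\Delta(W)$ of degree at most $2k-s$. (Put $\Delta=1$ if $\mathcal H_0=0$.) At most $2k-s$ of the variables $W_b$ divide $\Delta$.

As $|\Gamma|>2k$, some $b\in\Gamma$ avoids both exceptional sets. Choose $x$ as above with $\Delta(W)\neq0$. If $dh=c\,dJ_\Gamma$ at $x$, the $W$-part forces $c=0$ and $h\in\mathcal H_0$. The $V$-part then forces $h=0$.
\end{proof}

The following lemma removes the unknown functions. Its hypothesis concerns a small open set, while its conclusion concerns poles anywhere in $\C^{2N}$.

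\begin{lemma}\label{lem:pole}
Let $X_1,\dots,X_r$ be vector fields and $D_1,\dots,D_r$ differential operators with polynomial coefficients. Let $\rho(V,W)$ be a rational function that is regular on a nonempty open set $U$ of physical points. Suppose that on $U$
\[
\rho=\sum_{j=1}^rD_ju_j,\qquad X_ju_j=0,
\]
for some distributions $u_j$. If an irreducible polynomial $F$ divides none of the $X_jF$, then $\rho$ has no pole along $F$.
\end{lemma}
\begin{proof}
Let $\A$ be the algebra of differential operators with polynomial coefficients, and $\A_d$ the operators of order at most $d$. The associated graded algebra $\mathrm{gr}\,\A$ is a commutative polynomial ring, hence Noetherian. Consider the left module
\[
M=\bigoplus_{j=1}^r\A/\A X_j,
\]
filtered by the images $M_d$ of $(\A_d)^r$. Let $\xi\in M$ be the class of $(D_1,\dots,D_r)$, say $\xi\in M_{d_1}$.

The module $\mathrm{gr}\,M$ is finitely generated. So is its submodule obtained by grading $\A\xi$ with the filtration $\A\xi\cap M_d$. Lift homogeneous generators of this submodule to elements $B_i\xi$, and let $d_0$ bound the orders of the $B_i$. An element of $\A\xi\cap M_d$ agrees, modulo $\A\xi\cap M_{d-1}$, with an element of $\sum_i\A_dB_i\xi$. Induction on $d$ gives
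\begin{equation}
\A\xi\cap M_d\subset\A_{d+d_0}\,\xi\quad\text{for all }d. \label{eq:good}
\end{equation}

Let $L=X_1\cdots X_r$. For $B\in\A_d$, the operators $LB$ and $(\prod_{i\ne j}X_i)BX_j$ differ by an element of $\A_{d+r-1}$. Hence $LM_d\subset M_{d+r-1}$. With $n=d_0+d_1+1$ we get $L^n\xi\in M_{d_1+nr-n}$. By (\ref{eq:good}), $L^n\xi=P\xi$ for some $P\in\A_{nr-1}$. This means that $(L^n-P)D_j\in\A X_j$ for every $j$. Therefore
\[
L^n\rho=P\rho
\]
on $U$, and hence as rational functions.

Suppose that $\rho=F^{-s}\rho_0$ with $s\ge1$, where $\rho_0$ has neither a zero nor a pole along $F$. Then
\[
X_j\rho=F^{-s-1}\big(-s\,(X_jF)\,\rho_0+F\,X_j\rho_0\big).
\]
So each $X_j$ raises any positive pole order along $F$ by exactly one, and $L^n\rho$ has a pole of order $s+nr$. But the pole of $P\rho$ has order at most $s+nr-1$, a contradiction.
\end{proof}

We can now prove the main result.

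\begin{theorem}\label{thm:main}
Let two grids $(Y,e)$ and $(Y',e')$ satisfy Assumption~1. Suppose that their voltage densities agree almost everywhere on a nonempty open set $U\subset\U\cap\U'$, and that their injection densities have order at most $k$ on $S(U)$ and $S'(U)$ respectively. Let $\Gamma$ be a feeder of $Y$ such that either
\begin{enumerate}
\item $e'=e$ and $|\Gamma|>k$, or
\item $|\Gamma|>2k$.
\end{enumerate}
Then $\Gamma$ is a feeder of $Y'$, $e'=e$ on $\Gamma$, and there is $\alpha\in\C\setminus\{0\}$ such that
\[
Y'_\Gamma=\alpha Y_\Gamma,\qquad S'_a(V)=\bar\alpha\,S_a(V)\quad\text{for all }a\in\Gamma,\ V\in\C^N.
\]
\end{theorem}
\begin{proof}
Take logarithms in (\ref{eq:density}) for the two grids and subtract. On $U$,
\begin{equation}
\log|J|-\log|J'|=\mathrm{const}+\sum_ju_j, \label{eq:abel}
\end{equation}
where each $u_j$ has the form $g(\Pi S)$ or $g(\Pi S')$. For each term, apply Lemma~\ref{lem:field} with its matrix $\Pi$ and the grid that it comes from. This gives a vector field $X_j$ such that $J_\Gamma$ does not divide $X_jJ_\Gamma$.

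We claim that $X_ju_j=0$. For smooth $g$ this is the chain rule, since $X_j$ annihilates both the argument of $g$ and its conjugate. For general $g$, mollify. The argument of $g$ is a submersion on $U$, so the compositions converge in $L^1_{\rm loc}(U)$ and the identity persists for distributions.

Choose a coordinate derivative $\partial$ with $\partial J_\Gamma\ne0$. Differentiating (\ref{eq:abel}) gives
\[
\rho\doteq\frac{\partial J_\Gamma}{J_\Gamma}-\frac{\partial J'}{J'}=\sum_j\partial u_j,
\]
because the other factors of $J$ involve other variables. By Lemmas~\ref{lem:irr} and~\ref{lem:pole}, $\rho$ has no pole along $J_\Gamma$. Its first term has one, since $\deg\partial J_\Gamma<\deg J_\Gamma$. Hence $J_\Gamma$ divides $J'$.

By Lemma~\ref{lem:irr}, $J_\Gamma$ is then proportional to $J'_{\Gamma'}$ for some feeder $\Gamma'$ of $Y'$. By (\ref{eq:slice}), these polynomials involve exactly the variables of $\Gamma$ and of $\Gamma'$, so $\Gamma'=\Gamma$. Lemma~\ref{lem:unique} completes the proof.
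\end{proof}

If two grids satisfy Assumptions~1 and~2 and have the same voltage law, then $\U\cap\U'$ has probability one and serves as $U$. So when all feeders meet the size condition, Task~(1) is solved with no prior information. One known admittance per feeder fixes $\alpha$ and solves Tasks~(2) and~(3). Even the individual load samples are then recovered. Case~2 shows that shunts and no-load voltages need not be known either. For $k=1$ and known $e$ no size condition is needed: applying the theorem in both directions, any remaining feeder is a single bus in both grids.

\section{Learning Grid Structure with Estimation of Loads and Parameters}
\label{sec:learn}
The observer now has $m$ independent samples of $V$. We first estimate the whole matrix $Y$ when the injections are independent. We then learn the structure when they are correlated. Constants in this Section depend on the grid and on the load model.

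\subsection{Independent Injections of Unknown Law}
Consider one feeder with $N\ge2$, with $e$ known and $\U$ bounded. Let $\mathcal Y$ be a known compact set of candidate admittance matrices containing $Y$. We fix the scale by giving all candidates the same entry $Y_{11}$. We also require that the power flow map of each candidate be one-to-one and nonsingular on $\U$.

A candidate $Y'$ turns the voltages into injections $S'=S'(V)$, and we measure how far these are from independent. For a monomial $\phi=\prod_a\phi_a(p_a,q_a)$ let
\[
M_\phi(Y')=\E\,\phi(S')-\prod_a\E\,\phi_a(S'_a).
\]
Let $M^d$ be the vector of the $M_\phi$ with $\deg\phi\le d$, and let $\hat M^d$ be its empirical version. The estimator is
\begin{equation}
\hat Y\in\arg\min_{Y'\in\mathcal Y}\|\hat M^d(Y')\|. \label{eq:est}
\end{equation}

\begin{theorem}\label{thm:rate}
Let Assumption~1 hold and let $S_1,\dots,S_N$ be independent. Suppose $f$ is positive and $C^1$ on some nonempty open subset of $S(\U)$. Then for every sufficiently large $d$ there are $c,C>0$ such that
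\[
\Pr\big(\|\hat Y-Y\|>t\big)\le C\exp(-cmt^2)\quad\text{for all }m\ge1,\ t>0 .
\]
\end{theorem}
\begin{proof}
Each $M_\phi$ is a polynomial in the real and imaginary parts of $Y'$, and vanishes at $Y$. By Hilbert's basis theorem, for large $d$ the entries of $M^d$ generate the ideal of all the $M_\phi$. They then have the same common zeros, and their differentials at $Y$ have the same span.

\emph{Step 1: $Y$ is the only zero in $\mathcal Y$.} At a zero $Y'$, all moments of the bounded vector $S'$ factorize, so its entries are independent. By (\ref{eq:density}), its density is positive and continuous on a small product of discs, which we choose to correspond to voltages where $f$ is positive and $C^1$. There both injection densities have order~1. Theorem~\ref{thm:main} gives $Y'=\alpha Y$, and $\alpha=1$ because $Y_{11}\ne0$ is fixed.

\emph{Step 2: the differential at $Y$ is injective.} Let $E$ be complex symmetric with $E_{11}=0$. A dot denotes the derivative at $t=0$ along $Y+tE$. Suppose all $\dot M_\phi$ vanish. By $C^1$ approximation with polynomials, every smooth product $\phi=\prod_a\phi_a$ satisfies
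\begin{equation}
\E[\nabla\phi\cdot\dot S]=\sum_a\E[\nabla\phi_a\cdot\dot S_a]\prod_{b\ne a}\E\,\phi_b . \label{eq:lin}
\end{equation}
Work on a product of discs where $f=\prod_af_a$ is positive and $C^1$, and let each $\phi_a$ have compact support in its disc. View $\dot S$ as a function of $S$. Integration by parts turns the left side of (\ref{eq:lin}) into $-\int\phi hf$, where
\[
h=\operatorname{div}_S\dot S+\sum_a\dot S_a\cdot\nabla\log f_a(S_a)
\]
is continuous. Now fix the $\phi_b$, $b\ne a$, with $\E\phi_b=1$. Then (\ref{eq:lin}) shows that $\E[\nabla\phi_a\cdot\dot S_a]=-\int\phi_ah_af_a$ for a continuous function $h_a$. Substituting this back into (\ref{eq:lin}) gives $h=\sum_ah_a(S_a)$.

By Jacobi's formula, $\operatorname{div}_S\dot S=\dot J/J+\mathrm{const}$. The entries of $\dot S$ are polynomials in $(V,\bar V)$. So $\dot J/J$ is a finite sum of terms, each a polynomial times a continuous function of a single $S_a$. Lemmas~\ref{lem:irr}, \ref{lem:field} and~\ref{lem:pole} show that $J$ divides $\dot J$. The degrees of $\dot J$ in $V$ and in $W$ are at most $N$, and those of $J$ equal $N$. So $\dot J/J$ is constant. By (\ref{eq:slice}) the constant is zero.

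Differentiating (\ref{eq:normal}) in $t$ now gives $\ell_bE_{b\cdot}+\dot\ell_bY_{b\cdot}=0$ on $\{W_b=0\}$. Each row of $E$ is thus a multiple of the same row of $Y$. As in Lemma~\ref{lem:unique}, $E=\alpha Y$. Since $E_{11}=0$, we get $E=0$.

\emph{Step 3.} Steps 1 and 2 and compactness give $\|M^d(Y')\|\ge c_1\|Y'-Y\|$ on $\mathcal Y$, with $c_1>0$. By (\ref{eq:est}),
\[
c_1\|\hat Y-Y\|\le2\sup_{\mathcal Y}\|\hat M^d-M^d\| .
\]
The supremum is at most a constant times the largest error in finitely many empirical moments of the bounded vector $V$. Hoeffding's inequality finishes the proof.
\end{proof}

Thresholding $\hat Y$ at half the smallest nonzero $|Y_{ab}|$ thus recovers the lines with an error probability that decays exponentially in $m$. There is no linearization bias at any loading level. We do not claim that (\ref{eq:est}) can be solved in polynomial time.

\subsection{Correlated Gaussian Injections}
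Fix an operating point $V^\circ$ with $J\ne0$, not necessarily near the flat profile. Let $\U$ be a small ball around it, on whose closure (\ref{eq:ac}) is a diffeomorphism. Identify $\C^N$ with $\R^{2N}$. Let the injections have the law
\begin{equation}
\mathcal N\big(S(V^\circ),\sigma^2\Omega\big)\ \text{ conditioned on }S(\U), \label{eq:gauss}
\end{equation}
where $\Omega\succ0$ is unknown and $\sigma$ is small. To leading order the voltage covariance is now arbitrary and says nothing about the grid. Algorithm~\ref{alg} reads the lines from third moments instead.

\begin{algorithm}
\caption{Structure Learning from Voltage Skewness}
\label{alg}
\textbf{Input:} Voltage samples $V^1,\dots,V^m\in\R^{2N}$, threshold $\vartheta$\\
\textbf{Output:} The lines between load buses
\begin{algorithmic}[1]
\State Compute the sample mean $\hat\mu$ and covariance $\hat\Sigma$.
\State $\psi^t\gets\hat\Sigma^{-1}(V^t-\hat\mu)$, regarded as a vector in $\C^N$.
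\ForAll{buses $a\ne b$}
\State $\hat\tau_{ab}\gets\frac1m\sum_t\overline{\psi^t_a}\,(\psi^t_b)^2$
\State Draw the line $(ab)$ if $|\hat\tau_{ab}|>\vartheta$.
\EndFor
\end{algorithmic}
\end{algorithm}

\textbf{Algorithm Overview:} The product $V_a\bar V_b$ occurs in the AC-PF equations exactly when $(ab)$ is a line. The statistic $\hat\tau_{ab}$ isolates the skewness that this product creates.

\textbf{Algorithm Complexity:} The algorithm takes $O(mN^2+N^3)$ arithmetic operations.

\begin{theorem}\label{thm:skew}
Fix any grid, and let the injections follow (\ref{eq:gauss}).
\begin{enumerate}
\item For all $\Omega$ outside a set of measure zero there are $\theta,\sigma_0,C>0$ with the following property. If $\sigma<\sigma_0$ and $m\ge C/(\delta\sigma^2)$, then Algorithm~\ref{alg} with $\vartheta=\theta/\sigma^2$ is exact with probability at least $1-\delta$.
\item For every $\Omega$ and every other grid with $J'\ne0$ at $V^\circ$, there are injections of the form (\ref{eq:gauss}) on that grid such that the two laws of $m$ voltage samples are within total variation distance $O(\sigma\sqrt m)$.
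\end{enumerate}
\end{theorem}
\begin{proof}
Write $S(V^\circ+x)-S(V^\circ)=Hx+\Q(x,x)$ in real coordinates, with $H$ invertible and $\Q$ symmetric bilinear. Put $y=(V-V^\circ)/\sigma$ and $\Sigma=H^{-1}\Omega H^{-T}$.

\emph{Part 1.} Let $\eta=H^{-1}(S-S(V^\circ))/\sigma$. Its moments are those of $\mathcal N(0,\Sigma)$, up to errors exponentially small in $\sigma^{-2}$. Inverting the power flow map gives, uniformly on $\U$,
\[
y=\eta-\sigma H^{-1}\Q(\eta,\eta)+O(\sigma^2|\eta|^3).
\]
So $y$ has covariance $\Sigma+O(\sigma)$. By the Gaussian fourth moment formula, the joint third central moment of $\beta_1^Ty$, $\beta_2^Ty$ and $\beta_3^Ty$ is
\begin{equation}
-2\sigma\sum_{\rm cyclic}\beta_1^TH^{-1}\Q(\Sigma\beta_2,\Sigma\beta_3)+O(\sigma^2). \label{eq:third}
\end{equation}
This extends trilinearly to complex vectors $\beta_s$.

Let $u_a\in\C^{2N}$ have entry $1$ in position $\re V_a$, entry $-i$ in position $\im V_a$, and zeros elsewhere. The direction $u_a$ changes only $V_a$, and $\bar u_b$ changes only $W_b$. The quadratic parts of $S$ and $T$ are $V\circ\bar YW$ and $W\circ YV$. Therefore $\Q(\bar u_b,\bar u_b)=0$, and
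\begin{equation}
\Q(u_a,\bar u_b)=0\iff Y_{ab}=0. \label{eq:support}
\end{equation}
Let $\tau_{ab}$ be the population value of $\hat\tau_{ab}$. Note that $\bar\psi_a=u_a^T\psi$ and $\psi_b=\bar u_b^T\psi$, with $\psi$ in real coordinates on the right. Apply (\ref{eq:third}) with $\beta_1=\Sigma^{-1}u_a$ and $\beta_2=\beta_3=\Sigma^{-1}\bar u_b$. As $\Sigma^{-1}H^{-1}=H^T\Omega^{-1}$, we get
\begin{align*}
\sigma^3\tau_{ab}&=\sigma c_{ab}+O(\sigma^2),\\
c_{ab}&=-4\,(H\bar u_b)^T\,\Omega^{-1}\,\Q(u_a,\bar u_b).
\end{align*}
By (\ref{eq:support}), $c_{ab}=0$ if $(ab)$ is not a line. If it is a line, both vectors in $c_{ab}$ are nonzero, and so is their symmetric product. Then $c_{ab}$ is a nonzero linear function of the real symmetric matrix $\Omega^{-1}$. Outside a null set of $\Omega$ we may therefore choose $\theta>0$ with $|c_{ab}|\ge2\theta$ on all lines.

Finally, $\sigma^3\hat\tau_{ab}$ is a fixed function of the empirical moments of $y$ of degree at most three, and it is smooth where the covariance is nonsingular. The sixth moments of $y$ are bounded uniformly in $\sigma$. By Chebyshev's inequality, with probability $1-\delta$ all the errors $\sigma^3|\hat\tau_{ab}-\tau_{ab}|$ are $O((m\delta)^{-1/2})$. For large $C$ and small $\sigma_0$ this gives $|\sigma^2\hat\tau_{ab}-c_{ab}|<\theta$ for all pairs.

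\emph{Part 2.} On $\{y:V^\circ+\sigma y\in\U\}$, the density of $y$ is proportional to
\[
\exp\big(-\tfrac12\|Hy+\sigma\Q(y,y)\|^2_{\Omega^{-1}}\big)\,\big|\det\big(H+2\sigma\Q(y,\cdot)\big)\big| .
\]
On this set $\sigma|y|$ is bounded, the determinant is bounded away from zero, and $|Hy+\sigma\Q(y,y)|\ge c|y|$. So the square root of this expression differs from its value at $\sigma=0$ by at most $C\sigma(1+|y|^3)\exp(-c'|y|^2)$. The Gaussian mass outside the set is exponentially small. Hence the law of $y$ is within Hellinger distance $O(\sigma)$ of $\mathcal N(0,\Sigma)$.

The same holds for the second grid if we take $\Omega'=H'\Sigma H'^T$. Squared Hellinger distance is subadditive over independent samples, and total variation is at most a constant times Hellinger distance. This proves the claim.
\end{proof}

Thus, for a fixed grid and generic unknown correlations, order $\sigma^{-2}$ samples are both necessary and sufficient.

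\section{Learning with Missing Data}
\label{sec:missing}
Meters are usually placed at the loads, while the junctions between them are unobserved. Eliminating the junctions produces a dense network, in general with many triangles, even if the grid is radial. Theorem~\ref{thm:main} allows such networks, so it applies here.

\textbf{Assumption 3:} The grid is radial with no shunts, $e=\mathbf 1$, and all lines have $r_{ab}>0$ and $x_{ab}\geq 0$. Every missing bus has zero injection and degree at least three.

The missing buses may be adjacent, and their number is unknown. The degree condition is the usual one \cite{yuan,park}. An unloaded leaf carries no current, and two lines in series act as one.

\begin{theorem}\label{thm:missing}
Consider the grids that satisfy Assumption~3, and whose metered voltages and injections satisfy Assumptions~1 and~2. Within this class, the law of the metered voltages determines every feeder with more than $k$ metered buses. It determines the tree, including all missing buses, and the line impedances up to one common factor.
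\end{theorem}
\begin{proof}
Let $O$ be the metered set. Missing buses inject no current, so $V_O-\mathbf 1=Z_{OO}I_O$. The block $Z_{OO}$ has a positive definite real part and a positive semidefinite imaginary part. By the computation before (\ref{eq:Z}), $(Z_{OO}^{-1},\mathbf 1)$ is a grid.

In a radial grid, $Z_{ab}$ is the total impedance of the lines shared by the paths from $a$ and from $b$ to the substation \cite{part1}. It is nonzero exactly when $a$ and $b$ lie in one feeder. The feeders of the reduced grid are thus the metered parts of the original feeders. By Theorem~\ref{thm:main}, the block of $Z_{OO}$ on each one with more than $k$ buses is determined up to a factor.

The rest is a version of the classical recovery of a tree from its path lengths \cite{buneman}. For metered $a,b$ in the feeder, let $a\wedge b$ be their common ancestor farthest from the substation. Every bus counts as its own ancestor and descendant. A metered bus $c$ of the feeder fails to descend from $a\wedge b$ if and only if
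\begin{equation}
Z_{ac}=Z_{bc}\ne Z_{ab}. \label{eq:triple}
\end{equation}
Indeed, if $c$ is not a descendant, then $a\wedge c=b\wedge c$ lies strictly above $a\wedge b$, and resistances are positive. If $c$ is a descendant, then $a\wedge c$ or $b\wedge c$ equals $a\wedge b$.

The test (\ref{eq:triple}) does not depend on the unknown factor. So the set of metered descendants of each $a\wedge b$ is determined. By the degree condition, every bus has the form $a\wedge b$, and distinct buses have distinct such sets. Ordering these sets by inclusion gives the tree, with the metered bus $a$ at $a\wedge a$. The impedance of the line above $a\wedge b$ is $Z_{ab}$ minus the corresponding value at its parent.
\end{proof}

Gaussian meter noise does not affect Theorems~\ref{thm:main} and~\ref{thm:missing}. Suppose that $V$ is bounded and is observed with independent centered Gaussian noise of unknown covariance $\Lambda$. The log moment generating function of the data is $\frac12t^T\Lambda t+O(|t|)$. This determines $\Lambda$, and hence the law of $V$.

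\section{Examples}
\label{sec:examples}
We report no simulations. The following exact examples mark the limits of Theorem~\ref{thm:main}.

\textbf{The factor $\alpha$ is unavoidable.} Replacing $Y_\Gamma$ by $\alpha Y_\Gamma$ and the injections on $\Gamma$ by their multiples by $\bar\alpha$ preserves both the voltages and the order.

\textbf{The condition $|\Gamma|>k$ is sharp.} Take one feeder and $k=N$. Every positive continuous density has order at most $N$. Choose any two grids that are nonsingular at $V^\circ$, and any positive continuous voltage density on a small enough ball around $V^\circ$. Eq.~(\ref{eq:density}) then defines valid injections for both grids. We do not know whether the bound $2k$ for unknown $e$ is sharp.

\textbf{The theorem fails for the LC-PF model.} Under LC-PF, a Gaussian voltage law is produced by Gaussian injections on \emph{every} grid. The failure persists for independent injections. Let $Y=yL$ and $Y'=yL'$, where $y$ is a line admittance and
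\[
L=\begin{bmatrix}2&-1\\-1&1\end{bmatrix},\qquad L'=\begin{bmatrix}7&-4\\-4&8\end{bmatrix}.
\]
The first grid is a path from the substation through buses $1$ and $2$. The second is a triangle. They have the same LC-PF voltages when
\[
S'=L'L^{-1}S=\begin{bmatrix}3&-1\\4&12\end{bmatrix}S .
\]
The rows of this matrix are orthogonal. So if $S_1$ and $S_2$ are independent and identically distributed Gaussians, then $S'_1$ and $S'_2$ are independent as well. No amount of LC-PF data separates the path from the triangle. Under AC-PF, Theorem~\ref{thm:main} separates them for all injections of order~1.

\section{Conclusions}
\label{sec:concl}
We have shown that under exact AC power flows, voltage statistics determine the structure, the impedances and the loads of a grid, up to one factor per feeder. The result holds for radial and meshed grids, and for dependent loads of any order below the feeder size. The reason is that the voltage density carries the Jacobian determinant as a factor, which no such load model can imitate. One consequence for privacy is that correlation among loads, within this class, can delay an observer of voltage phasors but cannot hide the grid.

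Our results need phasors, and injections with a joint density, which excludes exactly fixed power factors. They also require missing buses to be unloaded. In these respects they do not subsume the linearized radial results of \cite{part2,missing,park}. Identifiability under AC-PF from magnitudes alone, or with loaded missing buses, remains open. So does a polynomial time estimator for the whole class in Theorem~\ref{thm:main}, with explicit dependence on the size of the grid.

\end{document}
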